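\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\Z{{\mathbb{Z}}}
\newcommand\Q{{\mathbb{Q}}}
\newcommand\Sy{{\mathfrak S}}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Torsion and Planarity in Chromatic Symmetric Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Chromatic symmetric homology is a Khovanov type
categorification of Stanley's chromatic symmetric function. Chandler,
Sazdanovi\'c, Stella and Yip conjectured that a graph is non-planar
exactly when this homology has $\Z_2$-torsion in bidegree $(1,0)$.
Ciliberti and Moci proved that non-planar graphs have such torsion. We
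show that the converse is false: the star with seven leaves has it too.
We also prove two corrected forms of the conjecture. An arbitrary graph
is planar if and only if a natural parity homomorphism vanishes on the
torsion. For $3$-connected graphs the conjecture holds as stated, and in
the planar case the homology in bidegree $(1,0)$ is free of an explicit
rank.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{HR}, L. Helme-Guizon and Y. Rong categorified the chromatic
polynomial by a complex built from the spanning subgraphs of a graph.
With J. Przytycki they found that its torsion detects a property of the
graph. Over $\Z[x]/(x^2)$, a simple graph has torsion if and only if it
has a cycle \cite{HPR}. Their method is to pass to an extreme degree,
where the first differential is an unsigned incidence matrix, to exhibit
a class of finite order there, and to prove it non-zero by a parity
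count.

In \cite{SY}, R. Sazdanovi\'c and M. Yip categorified the chromatic
symmetric function by a complex of the same shape. Computations over
$\Z$ led A. Chandler, R. Sazdanovi\'c, S. Stella and M. Yip to the
following conjecture.

\begin{conjecture}[\cite{CSSY}]\label{conj}
A graph $G$ is non-planar if and only if its chromatic symmetric
homology $H_{1,0}(G;\Z)$ contains $\Z_2$-torsion.
\end{conjecture}

A. Ciliberti and L. Moci proved that every non-planar graph has such
torsion \cite{CM}. To our knowledge the converse, which would make the
torsion a test for planarity, has remained open.

Here we settle
the conjecture. It is false: the tree $K_{1,7}$ is a counterexample
(Theorem \ref{star}). However, a parity count, similar to that of
\cite{HPR}, singles out the torsion
caused by non-planarity, and this gives a criterion valid for all graphs
(Theorem \ref{criterion}). For $3$-connected planar graphs we compute
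the group $H_{1,0}$ and find no torsion at all (Theorem \ref{three}), so
the conjecture is true for $3$-connected graphs.

Two earlier lines of work enter the proofs. The Coxeter groups that we
use were studied by L. Rowen, M. Teicher and U. Vishne \cite{RTV}. Lemma
\ref{tree} is due to them, and Theorem \ref{quotient} is an abelianized
form of their structure theorem; we include short proofs of both. The
idea of comparing claws along a cycle comes from the computation of the
first homology of graph braid groups \cite{KP,HKRS}.

Section 2 recalls the complex and interprets its first homology
geometrically. Section 3 gives generators and relations for that group.
The two corrected forms of the conjecture are proved in Section 4. In
Section 5 we identify the homology of stars with the cohomology of
chessboard complexes, obtain the counterexample, and close with some
comments.

\section{The homology in degree zero, a short review}

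All graphs are finite and simple. Let $G$ have vertex set $V$ with
$|V|=n$, and order its edge set $E$. For $s\subseteq E$, let
$\Sy_s\subseteq\Sy(V)$ be the product of the symmetric groups of the
components of the spanning subgraph with edge set $s$. Put
\[
M_s=\Z[\Sy(V)]\cdot\sum_{g\in\Sy_s}g,\qquad
C_i(G)=\bigoplus_{|s|=i}M_s .
\]
For $e\in s$ we have $M_s\subseteq M_{s-e}$. The differential is the sum
of these inclusions, with the sign $(-1)^k$ when $k$ edges of $s$
precede $e$. This is the part of $q$-degree zero of the integral complex
of \cite{SY,CSSY,CM}. We write $H_i(G)$ for its homology
$H_{i,0}(G;\Z)$.

A \emph{position} is a bijection $\sigma:V\to\{1,\dots,n\}$. We think of
it as placing the \emph{token} $\sigma(v)$ on the vertex $v$, and we
identify $\Sy(V)$ with the set of positions. A basis of $M_s$ is then
given by the ways of distributing the tokens among the components of
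$s$, each component receiving as many tokens as it has vertices. The
inclusion $M_s\subseteq M_{s-e}$ sends a distribution to the sum of its
refinements.

Define a $2$-complex $X(G)$ as follows. Its vertices are the positions.
Its edges are the \emph{moves}, each of which exchanges the tokens at
the two ends of an edge of $G$. For distinct $e,f\in E$, a $2$-cell is
attached to each cycle of moves made alternately along $e$ and $f$. This
cell is a square if $e$ and $f$ are disjoint, and a hexagon otherwise.
The group $\Sy_n$ acts on $X(G)$ by renaming the tokens.

\begin{proposition}\label{cayley}
$H_1(G)\cong H_1(X(G);\Z)$.
\end{proposition}

\begin{proof}
The bases of $C_0$, $C_1$, $C_2$ are the cells of $X(G)$, and
$C_1\to C_0$ is the unsigned incidence matrix of its $1$-skeleton.
Multiply each position by its sign, and orient each move from its odd
end to its even end. Then $C_1\to C_0$ becomes the cellular boundary.
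The differential of a $2$-cell is, up to sign, the sum of its $e$-moves
minus the sum of its $f$-moves. This too is the cellular boundary.
\end{proof}

We identify these groups, and use the action of $\Sy_n$ coming from
$X(G)$.

Let $W(G)$ be the Coxeter group with generators $\tau_e$, $e\in E$, in
which $\tau_e\tau_f$ has order $2$ for disjoint edges and order $3$ for
adjacent edges. Let $N(G)$ be the kernel of the map $W(G)\to\Sy(V)$
sending $\tau_{uv}$ to $(u\,v)$. It is the fundamental group of each
component of $X(G)$. An element $w\in N(G)$, read as a sequence of moves
starting at $\sigma$, gives a class $[\sigma,w]\in H_1(G)$. These
classes generate $H_1(G)$, and
\begin{equation}\label{rules}
[\sigma,ww']=[\sigma,w]+[\sigma,w'],\qquad
[\sigma,gwg^{-1}]=[\sigma g,w]\quad(g\in W(G)).
\end{equation}
If $K$ is a subgraph of $G$, each way of freezing tokens on the vertices
outside $K$ gives a map $H_1(K)\to H_1(G)$.

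A \emph{claw} $f=(v;a,b,c)$ is a subgraph of $G$, not necessarily
induced, with the three edges $va,vb,vc$. Put
\[
r_f=(\tau_{va}\,\tau_{vb}\tau_{vc}\tau_{vb})^2 .
\]
This is the commutator of $\tau_{va}$ and $\tau_{vb}\tau_{vc}\tau_{vb}$.

\begin{fact}\label{claw}
The group $N(f)$ is abelian of rank two, and is the normal closure of
$r_f$ in $W(f)$. Under conjugation, the Klein four-subgroup of $\Sy_4$
acts on it trivially, and each $3$-cycle acts as a rotation of order
three.
\end{fact}

Indeed, $W(f)$ is the affine Weyl group $Q\rtimes\Sy_3$ of type
$\tilde A_2$. The elements $\tau_{va}$ and $\tau_{vb}\tau_{vc}\tau_{vb}$
are reflections in neighbouring parallel mirrors. So the normal closure
of $r_f$ is $2Q$, which has index $24$.

Let $\Phi_f\subseteq H_1(G)$ be generated by the classes $[\sigma,r_f]$
for all positions $\sigma$. By Fact \ref{claw}, it does not depend on
the order of $a,b,c$. Let $\Phi(G)$ be the sum of all the $\Phi_f$.

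\section{General results}

\subsection{Counting moves}

Let $\Z^{\binom n2}$ and $\Z_2^{\binom n2}$ have as basis the unordered
pairs $ij$ of tokens. Assign to each move the pair that it exchanges.
Around a square or a hexagon each pair occurs an even number of times.
We therefore get an $\Sy_n$-equivariant homomorphism
\[
\pi:H_1(G)\longrightarrow \Z_2^{\binom n2},
\]
which we call the \emph{parity homomorphism}. It is compatible with the
inclusion of subgraphs.

\begin{lemma}\label{parity}
(a) For every claw $f$ we have $\dim\pi(\Phi_f)\geq n(n-3)/2$.\\
(b) If $G$ is planar, then $\pi$ is the reduction modulo $2$ of a
homomorphism $\lambda:H_1(G)\to\Z^{\binom n2}$.
\end{lemma}

\begin{proof}
(a) Let $\sigma$ place $i,j,k,l$ on $v,a,b,c$. The eight moves of $r_f$
exchange the pairs $ij,jk,kl,jl,ij,il,kl,ik$. Hence
\[
\pi[\sigma,r_f]=ik+il+jk+jl .
\]
Consider the following $n(n-3)/2$ quadruples $(i,j;k,l)$:
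\begin{equation}\label{list}
(1,k;2,l)\quad(3\leq k<l\leq n),\qquad (1,2;3,l)\quad(4\leq l\leq n).
\end{equation}
Their images are independent. Indeed, the pair $kl$ occurs only in the
image of $(1,k;2,l)$, and within the second family the pair $1l$ occurs
only in the image of $(1,2;3,l)$.

(b) Draw $G$ in the plane and fix two tokens $i,k$. Let $B$ be the space
of unordered pairs of distinct points of the plane. Map each position to
the point of $B$ occupied by $i$ and $k$. If a move involves exactly one
of these tokens, let that token slide along the edge. Map every other
move to a constant path.

The two edges of $G$ that define a $2$-cell form one arc or two disjoint
arcs. Along the boundary of the cell, each of our two points either
stays in one of these arcs or is fixed outside them. Unordered
configuration spaces of an arc are contractible, so the map extends to
$X(G)\to B$. Compose it with the map $B\to\mathbb{RP}^1$ given by the
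direction of the line through the two points. The degree of a loop
defines the coordinate $\lambda_{ik}$.

A loop in $B$ has odd degree exactly when it exchanges its two points.
Along a loop in $X(G)$ both tokens return to their places. So the image
loop exchanges its points exactly when an odd number of the moves
exchange $i$ with $k$. Thus $\lambda_{ik}\equiv\pi_{ik}\pmod 2$.
\end{proof}

We need one more count. Orient an edge $e$ of $G$, and record for each
token the signed number of times that it crosses $e$. This count
vanishes on any loop whose moves are made along a forest, in particular
on $2$-cells and on claws. It defines a homomorphism
\[
\omega_e:H_1(G)/\Phi(G)\longrightarrow
A=\{(m_1,\dots,m_n)\in\Z^n:\textstyle\sum m_i=0\}.
\]

\subsection{The quotient by the claws}

Let $\overline W(G)$ be the quotient of $W(G)$ by the normal closure of
all the $r_f$.

\begin{lemma}[\cite{RTV}]\label{tree}
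If $T$ is a tree with vertex set $V$, then $\overline W(T)=\Sy(V)$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n\leq2$ being clear. Let $v$ be a leaf with
neighbour $u$. By induction the edges of $T-v$ generate a copy of
$\Sy(V-v)$. Its subgroup $\Sy(V-\{u,v\})$ is generated by the edges not
meeting $u$, together with the elements $\tau_{ua}\tau_{ub}\tau_{ua}$
for neighbours $a,b\neq v$ of $u$. All of these commute with
$\tau_{uv}$, the latter by the claw relations.

Order $V$ as $v,u,w,\dots$, with $w$ a neighbour of $u$. Then
$\tau_{uv}$ and the consecutive transpositions in $\Sy(V-v)$ generate
$\overline W(T)$ and satisfy the Coxeter relations of $\Sy_n$. So
$\overline W(T)$ has order at most $n!$, and it maps onto $\Sy(V)$.
\end{proof}

\begin{theorem}\label{quotient}
Let $G$ be connected, let $T$ be a spanning tree, and put
$\beta=|E|-n+1$. The maps $\omega_e$, $e\notin T$, give an isomorphism
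\[
H_1(G)/\Phi(G)\cong A^{\beta}\cong\Z^{\beta(n-1)} .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{tree}, the edges of $T$ generate a copy of $\Sy(V)$ in
$\overline W(G)$. For an edge $e=uv$ not in $T$, let $t$ be the
transposition $(u\,v)$ in this copy, and put $\nu_e=\tau_et$. The kernel
of $\overline W(G)\to\Sy(V)$ is the normal closure of the $\nu_e$, and
its abelianization is $H_1(G)/\Phi(G)$. So this group is generated by
the classes $[\sigma,\nu_e]$.

As $u$ and $v$ are not adjacent in $T$, the group $\Sy(V-\{u,v\})$ is
generated by the edges of $T$ disjoint from $e$, the transpositions of
two $T$-neighbours of $u$, and the transpositions of two $T$-neighbours
of $v$. As in Lemma \ref{tree}, these commute with $\tau_e$. They also
commute with $t$. Hence $[\sigma,\nu_e]$ depends only on $i=\sigma(u)$
and $j=\sigma(v)$. Call it $g(i,j)$. Conjugation by $t$ inverts $\nu_e$,
so $g(j,i)=-g(i,j)$.

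Let $y=\tau_{uw}$ for an edge $uw$ of $T$. The relations
$\tau_ey\tau_e=y\tau_ey$ and $tyt=yty$ give
\[
\nu_e\cdot(ty)\nu_e(ty)^{-1}=y\nu_ey^{-1}.
\]
By (\ref{rules}) this says $g(i,j)+g(k,i)=g(k,j)$. Thus the $n-1$
classes $g(1,j)$ generate all the $g(i,j)$, and $H_1(G)/\Phi(G)$ is
generated by $\beta(n-1)$ elements.

Finally, $\omega_e(g(i,j))$ is the difference of the $i$th and $j$th
basis vectors, up to sign, and $\omega_{e'}(g(i,j))=0$ for the other
edges $e'\notin T$. So our map is onto a free group of rank
$\beta(n-1)$, and it is an isomorphism.
\end{proof}

\subsection{Comparing claws}

\begin{lemma}\label{four}
If $a,b,c,d$ are distinct neighbours of $v$, then
\[
\Phi_{(v;a,b,c)}\subseteq
\Phi_{(v;a,b,d)}+\Phi_{(v;a,c,d)}+\Phi_{(v;b,c,d)} .
\]
\end{lemma}

\begin{proof}
Let $W'$ be the quotient of $W(K_{1,4})$ by the three claw relations
that involve $d$. It is generated by
\[
\tau_{va},\qquad\tau_{vd},\qquad\tau_{vd}\tau_{vb}\tau_{vd},\qquad
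\tau_{vd}\tau_{vc}\tau_{vd}.
\]
These satisfy the defining relations of $\overline W(T)$ for the tree
$T$ with edges $va,vd,db,dc$. Indeed, the braid relations hold already
in $W(K_{1,4})$. The two commutation relations come from the claws
$(v;a,b,d)$ and $(v;a,c,d)$. The one claw relation of $T$ is conjugate
to that of $(v;b,c,d)$.

By Lemma \ref{tree} we get $W'=\Sy_5$. So $r_{(v;a,b,c)}$ lies in the
normal closure of the other three claw elements, and (\ref{rules})
applies.
\end{proof}

\begin{lemma}\label{cycle}
Let $C$ be a cycle in $G$ and let $D$ be a component of $G-V(C)$. All
claws with two edges on $C$ and with third leaf in $D$ give the same
subgroup $\Phi_f$.
\end{lemma}

\begin{proof}
Fix an edge $e_0$ of $C$. For a vertex $x$ not on $C$, let
$\Delta(x)\subseteq H_1(G)$ be generated by the sums
$\sum_p[\sigma_p,w_p]$ with the following properties: each $w_p$ lies in
$N(C)$, the positions $\sigma_p$ agree outside $V(C)\cup\{x\}$, and
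$\omega_{e_0}$ vanishes on the sum.

\medskip\noindent$\blacktriangle$ Let $f$ be such a claw, with centre
$v$ and third leaf $a\in D$. We show that $\Phi_f=\Delta(a)$.

Let $K$ be $C$ together with the edge $va$, and let $e$ be an edge of
$C$ at $v$. Modulo $N(C)$, the generator $\tau_e$ is a word in the other
edges of $C$. Also $K-e$ is a path, so $W(K-e)$ is a symmetric group.
Hence $N(K)$ is the normal closure of $N(C)$, and $H_1(K)$ is generated
by the classes $[\sigma,w]$ with $w\in N(C)$. The only claw of $K$ is
$f$. By Theorem \ref{quotient}, the kernel of $\omega_{e_0}$ on $H_1(K)$
is therefore $\Phi_f$. Freezing the tokens outside $K$ in all possible
ways gives $\Phi_f=\Delta(a)$.

\medskip\noindent$\blacktriangle$ Let $x,x'$ be adjacent vertices of
$D$. Then $\tau_{xx'}$ commutes with $W(C)$, so
$[\sigma,w]=[\sigma\tau_{xx'},w]$ for $w\in N(C)$. Replacing each
$\sigma_p$ by $\sigma_p\tau_{xx'}$ shows that $\Delta(x)=\Delta(x')$.
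Since $D$ is connected, the lemma follows.
\end{proof}

\subsection{The particular case of non-separating claws}

\begin{definition}
A claw $f$ is \emph{non-separating} if $G-V(f)$ is empty, or is
connected and has a vertex adjacent to a leaf of $f$.
\end{definition}

In a $2$-connected graph, the condition about a leaf is automatic. Let
$S_\Z^{(n-2,2)}$ be the Specht lattice, spanned by the polynomials
$(x_i-x_j)(x_k-x_l)$ with $i,j,k,l$ distinct.

\begin{lemma}\label{specht}
If $f$ is non-separating, then $\Phi_f$ is a quotient of the
$\Sy_n$-module $S_\Z^{(n-2,2)}$, which is free of rank $n(n-3)/2$.
\end{lemma}

\begin{proof}
Write $f=(v;a,b,c)$. If $n\geq5$, order the leaves so that $a$ has a
neighbour $w$ outside $f$. The edges of $G-V(f)$ commute with $r_f$, and
they generate all permutations of the vertices outside $f$. So
$[\sigma,r_f]$ depends only on the tokens $i,j,k,l$ on $v,a,b,c$. Call
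it $\varphi(i,j;k,l)$. We claim that, for distinct tokens,
\begin{gather}
\varphi(i,j;k,l)=-\varphi(j,i;k,l)=\varphi(k,l;i,j),\label{r1}\\
\varphi(i,j;k,l)+\varphi(j,k;i,l)+\varphi(k,i;j,l)=0,\label{r2}\\
\varphi(i,j;k,l)+\varphi(j,m;k,l)=\varphi(i,m;k,l).\label{r3}
\end{gather}
Conjugation by $\tau_{va}$ inverts $r_f$. With Fact \ref{claw}, this
gives (\ref{r1}) and (\ref{r2}).

For (\ref{r3}), put $x=\tau_{va}$, $y=\tau_{aw}$,
$t=\tau_{vb}\tau_{vc}\tau_{vb}$ and $\kappa(g)=gtg^{-1}t^{-1}$. We have
\[
\kappa(gh)=g\kappa(h)g^{-1}\cdot\kappa(g),\qquad\kappa(x)=r_f,\qquad
\kappa(y)=1 .
\]
Applying $\kappa$ to $xyx=yxy$ gives
$(xy)r_f(xy)^{-1}\cdot r_f=yr_fy^{-1}$. By (\ref{rules}) this is
(\ref{r3}), with $m$ the token on $w$.

Now let $U$ be the abelian group presented by the symbols $\varphi$ and
these three relations. By (\ref{r1}) and (\ref{r3}), it is generated by
the symbols $\varphi(1,k;2,l)$ and $\varphi(1,2;k,l)$. By (\ref{r2}),
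\[
\varphi(1,2;k,l)=\varphi(1,k;2,l)-\varphi(1,l;2,k).
\]
By (\ref{r3}), each $\varphi(1,2;k,l)$ is a combination of the
$\varphi(1,2;3,l')$. Hence $U$ is generated by the symbols listed in
(\ref{list}).

The polynomials $(x_i-x_j)(x_k-x_l)$ satisfy the same relations. Those
listed in (\ref{list}) are independent, by the argument of Lemma
\ref{parity}(a). So $U\cong S_\Z^{(n-2,2)}$.
\end{proof}

\section{Torsion and planarity}

\subsection{Facts that we use}

Besides Kuratowski's theorem we need two known results. Let $UD_2(K)$ be
the cell complex whose cells are the unordered pairs of disjoint closed
cells of a graph $K$.

\begin{fact}[\cite{Ab}]\label{abrams}
For a simple graph $K$, the complex $UD_2(K)$ is a deformation retract
of the space of unordered pairs of distinct points of $K$. For $K_5$ and
$K_{3,3}$ it is a closed non-orientable surface, of Euler characteristic
$-5$ and $-3$ respectively.
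\end{fact}

Thus $b_1(UD_2(K))=b_1(K)$ for every subdivision $K$ of $K_5$ or
$K_{3,3}$. The common values are $6$ and $4$.

\begin{fact}[\cite{Tu}]\label{tutte}
In a $3$-connected plane graph $G$, each face is bounded by an induced
cycle $C$, and $G-V(C)$ is connected.
\end{fact}

\subsection{The results}

\begin{theorem}\label{criterion}
A graph $G$ is planar if and only if the parity homomorphism $\pi$
vanishes on the torsion subgroup of $H_1(G)$.
\end{theorem}

\begin{proof}
If $G$ is planar, then $\pi$ factors through a free abelian group by
Lemma \ref{parity}(b), so it vanishes on torsion.

If $G$ is not planar, it contains a subdivision $K$ of $K_5$ or
$K_{3,3}$. Lemma \ref{kuratowski} below gives a class of finite order in
$H_1(K)$ on which $\pi$ is non-zero. Its image in $H_1(G)$ has the same
two properties.
\end{proof}

A class of finite order with non-zero parity has even order. So Theorem
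\ref{criterion} contains the theorem of Ciliberti and Moci.

\begin{theorem}\label{three}
If $G$ is $3$-connected and planar, with $n$ vertices and edge set $E$,
then $H_1(G)$ is a free abelian group of rank
\[
(|E|-n+1)(n-1)+\frac{n(n-3)}2 .
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{faces} and \ref{exists} below, $\Phi(G)=\Phi_f$ for a
non-separating claw $f$. By Lemma \ref{specht}, this group is generated
by $n(n-3)/2$ elements. By Lemma \ref{parity}, its image under $\lambda$
has rank at least $n(n-3)/2$. So $\Phi(G)$ is free of that rank, and
Theorem \ref{quotient} completes the proof.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} holds for all $3$-connected graphs.
\end{corollary}

\subsection{The non-planar case}

In this subsection $K$ is a subdivision of $K_5$ or $K_{3,3}$ with $n$
vertices.

\begin{lemma}\label{absent}
The irreducible representation $S^{(n-2,2)}$ does not occur in
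$H_1(K)\otimes\Q$.
\end{lemma}

\begin{proof}
By Young's rule, its multiplicity is the dimension of the coinvariants
of $\Sy_2\times\Sy_{n-2}$ minus that of the coinvariants of
$\Sy_1\times\Sy_{n-1}$. Over $\Q$, we may take coinvariants in the
cellular chain complex of $X(K)$.

For the first group, two tokens are marked. Suppose that a cell has a
move exchanging two marked tokens or two unmarked tokens. Then the
transposition of those tokens reflects the cell, so the cell vanishes in
the coinvariants. This removes every hexag, and it leaves exactly the
edges and squares in which each move involves one marked token. What
remains is the chain complex of $UD_2(K)$.

For the second group, the same argument leaves the chain complex of $K$.
The multiplicity is therefore $b_1(UD_2(K))-b_1(K)=0$.
\end{proof}

\begin{lemma}\label{good}
If $K\neq K_{3,3}$, then $K$ has a non-separating claw.
\end{lemma}

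\begin{proof}
Let $K$ be a proper subdivision of $K_{3,3}$, with branch vertices $a_i$
and $b_j$, in which $a_1b_1$ is subdivided. The complement of the claw
at $a_1$ contains $b_1,a_2,a_3$, and each of its vertices is joined to
these inside the complement. It is therefore connected.

Let $K$ be a subdivision of $K_5$, with branch vertices $1,\dots,5$.
Take the claw at $1$ along the edges to $2,3,4$. Every vertex of its
complement is joined to $5$ inside the complement, unless for some
$j,k\in\{2,3,4\}$ the edge $jk$ is subdivided while $1j$ and $1k$ are
not. We number the vertices so as to avoid this.

If two subdivided edges meet, call them $12$ and $13$. If no edge is
subdivided, any numbering will do. Otherwise the subdivided edges form a
matching. Call one of them $12$, and choose $3,4$ so that $34$ is not
subdivided.
\end{proof}

\begin{lemma}\label{kuratowski}
The group $H_1(K)$ has an element of finite order with non-zero parity.
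\end{lemma}

\begin{proof}
\noindent$\blacktriangle$ Suppose $K\neq K_{3,3}$, and let $f$ be a
non-separating claw. By Lemmas \ref{specht} and \ref{absent},
$\Phi_f\otimes\Q=0$. So $\Phi_f$ is finite, and $\pi(\Phi_f)\neq0$ by
Lemma \ref{parity}(a).

\medskip\noindent$\blacktriangle$ Suppose $K=K_{3,3}$, and let $f$ be
any claw. Delete one of the two vertices outside $f$. In the remaining
graph $f$ is non-separating. By Lemma \ref{specht}, $\Phi_f\otimes\Q$ is
then a quotient of
\[
\mathrm{Ind}_{\Sy_5}^{\Sy_6}S^{(3,2)}=S^{(4,2)}\oplus S^{(3,3)}\oplus
S^{(3,2,1)} .
\]
The first summand does not occur, by Lemma \ref{absent}. The other two
have dimensions $5$ and $16$.

Assume that $\pi$ vanishes on the torsion of $\Phi_f$. Then
$\pi(\Phi_f)$ is a quotient of $L/2L$, for a lattice $L$ in a
subrepresentation of $S^{(3,3)}\oplus S^{(3,2,1)}$. Since $16$ is the
full power of $2$ in $|\Sy_6|$, the representation $S^{(3,2,1)}$ has
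defect zero and stays irreducible modulo $2$. It is too large to be a
composition factor of $\pi(\Phi_f)\subseteq\Z_2^{15}$. So
$\dim\pi(\Phi_f)\leq5$. This contradicts Lemma \ref{parity}(a), which
gives $\dim\pi(\Phi_f)\geq9$.
\end{proof}

\subsection{The $3$-connected planar case}

In this subsection $G$ is a $3$-connected plane graph. A claw is
\emph{facial} if two of its edges are consecutive around its centre.

\begin{lemma}\label{faces}
For every facial claw $f$ we have $\Phi_f=\Phi(G)$.
\end{lemma}

\begin{proof}
Let $C$ bound a face. By Fact \ref{tutte} and Lemma \ref{cycle}, all
claws with two edges on $C$ give the same subgroup $\Phi_C$. Suppose
that the faces bounded by $C$ and $C'$ share an edge. At one end of that
edge, take the edge and its two neighbours in the cyclic order. This
claw has two edges on $C$ and two edges on $C'$, so $\Phi_C=\Phi_{C'}$.
The dual graph is connected, so all facial claws give one subgroup
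$\Phi_0$.

It remains to show that $\Phi_{(v;a,b,c)}\subseteq\Phi_0$ for an
arbitrary claw. Let $a,b,c$ be in cyclic order around $v$. We induct on
the number of edges at $v$ between $vb$ and $vc$. If there are none, the
claw is facial. Otherwise let $vd$ be the edge following $vb$. The claws
$(v;a,b,d)$ and $(v;b,c,d)$ are facial, and the induction hypothesis
applies to $(v;a,d,c)$. Now use Lemma \ref{four}.
\end{proof}

\begin{lemma}\label{exists}
The graph $G$ has a non-separating facial claw.
\end{lemma}

\begin{proof}
Let $C$ bound a face, and let $D_0=G-V(C)$, which is connected and
non-empty. Take an end block of $D_0$, or $D_0$ itself if it has no cut
vertex. Since $G$ is $2$-connected, this block has a vertex $a$ that is
adjacent to $C$ and is not a cut vertex of $D_0$. Then $D=D_0-a$ is
connected or empty.

Let $v\in C$ be adjacent to $a$, and let $c,c'$ be its neighbours on
$C$. The complement of the facial claw $(v;a,c,c')$ consists of $D$ and
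the path $P=C-\{v,c,c'\}$. If either is empty, or if an edge joins them,
we are done.

Otherwise, each vertex of $P$ is adjacent to $a$, because it has degree
at least three and $C$ is induced. By $3$-connectivity $D$ has at least
two neighbours on $C$, and they lie in $\{v,c,c'\}$. Choose $v'\in P$,
and consider the facial claw at $v'$ with two edges on $C$ and third
leaf $a$.

If this claw also separates $G$, then the neighbours of $D$ on $C$ are
adjacent to $v'$. This forces them to be $c$ and $c'$, and forces $C$ to
be the $4$-cycle $v,c,v',c'$. Then the path $v,a,v'$ and a path from $c$
to $c'$ through $D$ are disjoint. They lie on the same side of $C$ and
their ends alternate on $C$, which is impossible in the plane.
\end{proof}

\section{Computations for stars}

We now show that a planar graph can have $\Z_2$-torsion. By Theorem
\ref{criterion}, such torsion has parity zero, so it has to be found by
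other means.

\begin{theorem}\label{star}
The group $H_1(K_{1,7})$ has an element of order $2$. Hence Conjecture
\ref{conj} is false, even for trees.
\end{theorem}

\subsection{Stars and chessboard complexes}

The \emph{chessboard complex} $M_{m,m'}$ is the simplicial complex whose
faces are the placements of non-attacking rooks on a board with $m$ rows
and $m'$ columns.

\begin{proposition}\label{chess}
For all $i$ and $m$ we have
$H_i(K_{1,m})\cong\widetilde H^{m-i-1}(M_{m,m+1};\Z)$.
\end{proposition}

\begin{proof}
Let the rows be the leaves, numbered $1,\dots,m$, and let the columns be
the $m+1$ tokens. Regard a set $s$ of edges as a set of leaves. A basis
element of $M_s$ puts one token on each leaf outside $s$, and gives all
remaining tokens to the component of the centre. It is thus a placement
of $m-|s|$ rooks.

Deleting the edge $r\in s$ adds a rook in row $r$ in all possible ways.
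The sign is $(-1)^k$, where $k$ counts the empty rows before $r$. In the
simplicial coboundary, with faces oriented by the order of the rows, $k$
counts the occupied rows before $r$ instead. The two signs differ by
$(-1)^{r-1}$. Multiplying $M_s$ by $\prod_{r\in s}(-1)^{r-1}$ identifies
the two complexes.
\end{proof}

We recall three known results.

\begin{fact}[\cite{BLVZ}]\label{blvz}
The complex $M_{m,m'}$ is $(\nu-2)$-connected, where
$\nu=\min\{m,m',\lfloor(m+m'+1)/3\rfloor\}$.
\end{fact}

\begin{fact}[\cite{FH}]\label{fh}
If $(m-k)(m'-k)>k$, then $\widetilde H_{k-1}(M_{m,m'};\Q)=0$.
\end{fact}

\begin{fact}[\cite{Na}, {\cite[Ch.~VI]{AM}}]\label{nakaoka}
The maps $H_q(\Sy_{m-1};\Z_2)\to H_q(\Sy_m;\Z_2)$ are injective, and are
isomorphisms for odd $m$. The dimensions $h_q(m)=\dim H_q(\Sy_m;\Z_2)$
for $q\leq3$ are as follows.
\begin{center}\upshape
\begin{tabular}{|c|c|c|c|c|}
\hline $m\backslash q$ & $0$ & $1$ & $2$ & $3$\\
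\hline $0,1$ & $1$ & $0$ & $0$ & $0$\\
\hline $2,3$ & $1$ & $1$ & $1$ & $1$\\
\hline $4,5$ & $1$ & $1$ & $2$ & $3$\\
\hline $6,7$ & $1$ & $1$ & $2$ & $4$\\
\hline
\end{tabular}
\end{center}
\end{fact}

\subsection{The star with seven leaves}

Smith forms of the boundary matrices of small chessboard complexes were
computed by machine in \cite{DSV}. As we recall those tables, they
already show even invariant factors for $M_{7,8}$. The following proof
does not rely on them. It is a dimension count in the spectral sequence
familiar from homological stability.

\begin{lemma}[Main Lemma]\label{main}
We have $\widetilde H_i(M_{7,8};\Z_2)\neq0$ for some $i\leq4$.
\end{lemma}

\begin{proof}
Let $D_*$ be the augmented chain complex of $M_{7,8}$ over $\Z_2$,
graded by the number $j$ of rooks. Let $\Sy_7$ permute the rows. If the
lemma fails, then $H_j(D_*)=0$ for $j\leq5$. In that case the
hyperhomology of $\Sy_7$ with coefficients in $D_*$ vanishes in degrees
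at most $5$. We show that it does not vanish in degree $5$, using the
spectral sequence with
\[
E^1_{j,q}=H_q(\Sy_7;D_j),\qquad d^r:E^r_{j,q}\to E^r_{j-r,q+r-1}.
\]

\noindent$\blacktriangle$ \emph{The second page.} The placements that
use a given set of $j$ columns form one orbit, with stabilizer
$\Sy_{7-j}$. Let $\Lambda^j$ be the $\Z_2$-vector space on the
$j$-element sets of columns, with the simplicial boundary $\partial$. By
Shapiro's lemma,
\[
E^1_{j,q}=\Lambda^j\otimes H_q(\Sy_{7-j};\Z_2)\qquad(0\leq j\leq7).
\]
The differential $d^1$ is $\partial$ tensored with the map induced by
$\Sy_{7-j}\subset\Sy_{8-j}$.

The complex $\Lambda^*$ is exact, and its space $Z^j$ of $j$-cycles has
dimension $\binom7j$. So $\Lambda^*$ is a direct sum of two-term
complexes $Z^j\overset{\cong}{\to}Z^j$, in degrees $j+1$ and $j$.
Accordingly, the $q$th row of $E^1$ is the direct sum of the complexes
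\[
Z^j\otimes H_q(\Sy_{6-j};\Z_2)\longrightarrow
Z^j\otimes H_q(\Sy_{7-j};\Z_2),
\]
where the first term is zero for $j=7$. These maps are injective by Fact
\ref{nakaoka}. With $h_q(-1)=0$, we get
\[
\dim E^2_{j,q}=\binom7j\bigl(h_q(7-j)-h_q(6-j)\bigr).
\]

\noindent$\blacktriangle$ \emph{The count.} The term $E^2_{3,2}$ has
total degree $5$ and dimension $35(2-1)=35$. The differentials that can
enter or leave it involve only the following terms.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline differential & term & dimension\\
\hline incoming $d^2$ & $E^2_{5,1}$ & $21\,(h_1(2)-h_1(1))=21$\\
\hline outgoing $d^2$ & $E^2_{1,3}$ & $7\,(h_3(6)-h_3(5))=7$\\
\hline incoming $d^3$ & $E^2_{6,0}$ & $7\,(h_0(1)-h_0(0))=0$\\
\hline outgoing $d^3$ & $E^2_{0,4}$ & $h_4(7)-h_4(6)=0$\\
\hline
\end{tabular}
\end{center}
Therefore $\dim E^\infty_{3,2}\geq35-21-7=7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
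By Fact \ref{blvz}, the complex $M_{7,8}$ is $3$-connected. Lemma
\ref{main} then gives
\[
H_4(M_{7,8};\Z)\otimes\Z_2=H_4(M_{7,8};\Z_2)\neq0 .
\]
By Fact \ref{fh} with $k=5$, the group $H_4(M_{7,8};\Z)$ is finite,
since $2\cdot3>5$. So it has even order. By the universal coefficient
theorem it is isomorphic to the torsion subgroup of $H^5(M_{7,8};\Z)$.
By Proposition \ref{chess}, this last group is $H_1(K_{1,7})$.
\end{proof}

\begin{corollary}
For every planar graph $G'$, the disjoint union $K_{1,7}\sqcup G'$ is a
counterexample to Conjecture \ref{conj}.
\end{corollary}

\begin{proof}
We have $N(K_{1,7}\sqcup G')=N(K_{1,7})\times N(G')$. So $H_1(K_{1,7})$
is a direct summand of $H_1(K_{1,7}\sqcup G')$.
\end{proof}

\subsection{Comments}

There are thus at least two sources of $\Z_2$-torsion in bidegree
$(1,0)$. One is non-planarity, and the parity homomorphism detects it.
The other appears at a cut vertex, through the homology of a chessboard
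complex, and the parity homomorphism does not see it.

We have not determined all planar graphs with $\Z_2$-torsion. In
particular, we do not know whether Conjecture \ref{conj} holds for
$2$-connected graphs, or whether it has infinitely many connected
counterexamples.

\end{document}
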